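# Covariance estimation with missing values and no condition number: global convergence of EM, and hardness for data missing at random

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider a subgaussian $n\times m$ data matrix whose columns have an unknown covariance $B$ and may depend on one another. Only the entries selected by a mask are seen. Regression, imputation and density estimation require $B$ in relative error, and moment estimators pay for this with the square of the condition number.

We prove that the EM algorithm, with a slightly inflated and clipped M-step, avoids this cost. For every $B$ and every mask independent of the data, all its fixed points are accurate in relative error on most observed patterns once the effective sample size exceeds $n^3$, up to a logarithmic factor. It reaches an accurate iterate in polynomial time, and the condition number enters only the running time, through its logarithm. For independent Gaussian columns, a second stage attains the minimax rate $\sqrt{n^2/m}$ in total variation, up to a logarithmic factor and a term of higher order in $1/m$. In contrast, if entries are only *missing at random*, the same task is NP-hard, although polynomially many samples still suffice.

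## 1 Introduction

In this paper, we study when a covariance matrix can be learned efficiently from incomplete data with no assumption on its spectrum. Let $X$ be an $n\times m$ matrix with covariance $A\otimes B$, where $A$ is a correlation matrix. The effective sample size for $B$ is $m/\|A\|$. If $X$ is seen in full and $m/\|A\|$ is somewhat larger than $n/\varepsilon^2$, the sample covariance $\widehat B$ satisfies
$$(1-\varepsilon)\widehat B\preceq B\preceq(1+\varepsilon)\widehat B, \tag{1}$$
whatever $B$ may be. This theorem of Rudelson is presented by Zhou [28, Section 3.3].

Zhou [28] studies the case where entries are kept independently, say with probability $p$. The estimator there rescales the Gram matrix entry by entry, and the leading term of its operator norm error is $\|B\|\sqrt{n\|A\|/(mp^2)}$. Passing to (1) multiplies the sample size by $\kappa_B^2$, where $\kappa_B$ is the condition number of $B$. This loss is real (Proposition 2.3). It also occurs in the case of most interest, since a missing entry can be predicted accurately only when $B$ is ill-conditioned.

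In practice one uses the EM algorithm [5, 10]. The likelihood is not concave and can have several maxima [20]. As [28] points out, the EM-based methods [2, 24] come without statistical guarantees. We ask whether EM, or any efficient method, achieves relative accuracy for all $B$. The answer follows Rubin's classification [22]: yes for data missing completely at random, and no for data missing at random, unless $\mathrm{NP}=\mathrm{RP}$.

### 1.1 Our approach and contributions

We run EM, but divide by $m-\gamma$ in place of $m$ in the M-step, where $\gamma\asymp\|A\|n^2\log(mn)$. We also clip eigenvalues to a range that may be exponentially wide.

**[a]** For every mask and every $B$, all approximate fixed points of this iteration are accurate, and one is found in polynomial time (Theorem 3.1). The data need not be Gaussian, $A$ need not be known, and no sampling rate is assumed.

**[b]** The estimate satisfies (1) on most new patterns of observed coordinates, and it imputes missing entries almost as well as an oracle that knows $B$ (Theorem 3.2 and Corollary 3.3). This includes low-rank $B$, with no incoherence condition.

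**[c]** A second stage attains the minimax rate up to a logarithmic factor for large $m$, uniformly in $B$ and in the law of the mask (Theorem 3.4).

**[d]** If the decision to observe an entry may depend on entries already observed, the problem is NP-hard, even when the model is correct and the mechanism is known (Theorem 3.5).

**Roadmap.** The covariance of the observations is linear in $B$. Hence the expected log-likelihood increases along the segment from any point to $B$, by an elementary computation. The difficulty is to retain this property in a finite sample, uniformly over all positive definite matrices. A candidate may collapse in directions where the data happen to be small, and the sampling error is then unbounded. We count sign patterns of polynomials to show that the error is at most $\gamma$ times the worst factor of collapse. The inflation supplies a restoring term of exactly this size.

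For [d], we use optional stopping to reveal the square of a covariance while hiding its sign.

**Organization.** Section 2 gives the model and the method, and Section 3 the main theorems. Section 4 proves the uniform bound on quadratic forms. Sections 5 and 6 contain the remaining proofs, and Section 7 concludes.

### 1.2 Related work

Rescaled Gram matrices and robust variants are analyzed in [1, 17, 18, 28], with errors measured against $\|B\|$. Bhattacharyya et al. [6] learn a Gaussian under self-censoring when every pair of coordinates is observed often enough. We know of no earlier polynomial-time estimator whose sample size for relative error on the observed patterns is polynomial in $n$ and $\log\kappa_B$, even when entries are kept independently with probability $1/2$.

Convergence of EM to stationary points is studied in [26], and with rates in [16]. The statistical theory in [4] needs a good initial point. Global results are known in other special models, such as symmetric mixtures of two Gaussians [9]. For linear covariance models with many complete samples, [29] describes a region on which the likelihood is concave.

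Matrix completion usually assumes incoherence [7]. Identifiability for general patterns is treated in [21], and prediction under a regularity parameter in [14].

Several of our ingredients are borrowed. Our inflation is a log-determinant penalty, which was proposed in [8] to keep covariance estimates away from the boundary. The sign pattern method is from [12, 25]. Our second stage is an online form of Anderson's scoring iteration [3]. It is analyzed like the online Newton step [13], with weights that cap the leverage as in [15].

### 1.3 Definitions and notations

We write $\|\cdot\|$ and $\|\cdot\|_F$ for the operator and Frobenius norms, $|\cdot|$ for the Euclidean norm, and $\mathrm{TV}$ for total variation distance. For $S\subset[n]$, $x_S$ is a subvector and $B_S$ a principal submatrix. We set $\|Z\|_{\psi_2}=\inf\{t>0:\mathbb E e^{Z^2/t^2}\le2\}$. The letters $C,c$ denote positive absolute constants whose values may vary. In running times, eigendecompositions and convex semidefinite least squares problems count as polynomial-time operations.

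## 2 The model and the method

**Definition 2.1 (Data and measurements).** Let $X=LZA^{1/2}$ be $n\times m$, with $LL^T=B\succ0$. The matrix $A\succeq0$ has unit diagonal. The entries of $Z$ are independent, with mean $0$, variance $1$ and $\psi_2$ norm at most $K$. We are given numbers $0<\underline b\le\overline b$ such that
$$B\in\mathcal K:=\{\Sigma:\ \underline bI\preceq\Sigma\preceq\overline bI\},\qquad \kappa:=\overline b/\underline b .$$
We observe $y=H\operatorname{vec}X\in\mathbb R^N$, where $H$ is a known deterministic matrix of full row rank. We assume:

**(A1)** Either $H=\operatorname{diag}(H_1,\dots,H_m)$ measures each column separately, or $A=I$.

The main example is a mask, where $H_j$ selects the set $S_j\subset[n]$ of entries seen in column $x^j$. We call $S_j$ a *pattern*. Random masks independent of $X$ are handled by conditioning.

Define
$$V(\Sigma)=H(I_m\otimes\Sigma)H^T,\qquad \Lambda(\Sigma)=V(B)^{1/2}V(\Sigma)^{-1}V(B)^{1/2}.$$
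We measure error by
$$\mathcal D(\Sigma)=\operatorname{tr}\ell(\Lambda(\Sigma)),\qquad \ell(\lambda)=\frac{(\lambda-1)^2}{\lambda+1}.$$
For a mask, $\mathcal D=\sum_j\mathcal D_{S_j}$, where $\mathcal D_S(\Sigma)=\sum_i\ell(\lambda_i)$ and the $\lambda_i$ are the eigenvalues of $\Sigma_S^{-1}B_S$.

**Lemma 2.2.** *Let $\Sigma,B\succ0$.*

*(i) If $\mathcal D_S(\Sigma)\le\varepsilon^2/3$ and $\varepsilon\le1$, then $(1-\varepsilon)\Sigma_S\preceq B_S\preceq(1+\varepsilon)\Sigma_S$.*

*(ii) $\mathrm{TV}(N(0,\Sigma_S),N(0,B_S))^2\le\mathcal D_S(\Sigma)$.*

*Proof.* (i) Since $\ell>1/3$ on $(2,\infty)$, each $\lambda_i\le2$. Hence $(\lambda_i-1)^2\le3\ell(\lambda_i)\le\varepsilon^2$.

(ii) $\mathrm{TV}^2$ is at most one minus the squared Hellinger affinity. That quantity is
$$1-\prod_i\frac{2\sqrt{\lambda_i}}{1+\lambda_i}\le\sum_i\frac{(\sqrt{\lambda_i}-1)^2}{1+\lambda_i}\le\mathcal D_S(\Sigma).\qquad\square$$

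The next proposition shows that rescaling the Gram matrix does not control relative error, and that no method can give (1) for the whole matrix.

**Proposition 2.3.** *Let the columns be independent Gaussians, and keep entries independently with probability $p$.*

*(a) For $n=2$ and $p=1/2$, there are matrices $B$ of any condition number and a vector $w$ such that the unbiased rescaled Gram matrix $\widetilde B$ of [28] satisfies*
$$\mathbb E\big(w^T\widetilde Bw/w^TBw-1\big)^2\ge\kappa_B^2/(32m).$$

*(b) If an estimator satisfies (1) with $\varepsilon=1/2$ and probability at least $2/3$ for every $B\succ0$, then $m\ge p^{-n}/3$.*

### 2.1 The EM algorithm

For $0<\gamma<m$, put
$$F(\Sigma)=y^TV(\Sigma)^{-1}y+\log\det V(\Sigma)-\gamma\log\det\Sigma,\qquad \tau(\Sigma)=mn+y^TV(\Sigma)^{-1}y .$$
Up to a constant, the first two terms of $F$ are $-2$ times the log-likelihood in the *working model* of independent $N(0,\Sigma)$ columns.

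**Definition 2.4 (Inflated EM).** Start from $\Sigma=\Sigma_0\in\mathcal K$, by default $\overline bI$, and repeat the following steps.

**Step 1.** Compute $T(\Sigma)=\mathbb E_\Sigma[XX^T\mid y]$ in the working model. For a mask,
$$T(\Sigma)=\sum_j\big(\hat x^j(\hat x^j)^T+\Sigma-\Sigma_{\cdot S_j}\Sigma_{S_j}^{-1}\Sigma_{S_j\cdot}\big),\qquad \hat x^j=\Sigma_{\cdot S_j}\Sigma_{S_j}^{-1}x^j_{S_j}.$$

**Step 2.** Obtain $\Sigma^+$ from $T(\Sigma)/(m-\gamma)$ by clipping its eigenvalues to $[\underline b,\overline b]$.

**Step 3.** Output $\widehat B=\Sigma$ if
$$F(\Sigma)-F(\Sigma^+)<\frac{\gamma^2}{32\,\tau(\Sigma)}. \tag{2}$$
Otherwise replace $\Sigma$ by $\Sigma^+$.

### 2.2 Preliminary results

We use the Hanson–Wright inequality [23] in the following form. If $z$ has independent centered entries with $\psi_2$ norm at most $K$, then for each matrix $M$ and each $t>0$, with probability at least $1-2e^{-t}$,
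$$|z^TMz-\mathbb Ez^TMz|\le CK^2(\sqrt t\,\|M\|_F+t\|M\|). \tag{3}$$

We also use Warren's theorem [25], in the form given in [12]. Any $s\ge q$ real polynomials of degree at most $d$ in $q$ variables take at most $(8eds/q)^q$ sign patterns in $\{-,0,+\}^s$.

**Lemma 2.5.** *Let $\Omega\subset\mathbb R^q$. Let $f_i=P_i/Q_i$ for $i\le M$, where $P_i,Q_i$ are polynomials of degree at most $d$ and $Q_i>0$ on $\Omega$. Let $\bar f_i$ be $f_i$ clipped to $[-2,2]$. For each integer $k\ge1$ there is a set $\Omega_0\subset\Omega$ with*
$$\log\#\Omega_0\le q\log(110\,dMk)$$
*such that every $x\in\Omega$ has some $x_0\in\Omega_0$ with $\max_i|\bar f_i(x)-\bar f_i(x_0)|\le1/k$.*

*Proof.* Consider the polynomials $P_i-(l/k)Q_i$ for integers $|l|\le2k$. There are at most $5Mk$ of them. Choose one point for each sign pattern that occurs in $\Omega$. Warren's theorem bounds the number of points. If there are fewer than $q$ polynomials, use the bound $3^q$. $\square$

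## 3 The main theorems

Throughout, $\delta\in(0,1)$, $C_0$ is a sufficiently large absolute constant, and
$$C_0K^4\|A\|\big(n^2\log(2mn)+\log(1/\delta)\big)\le\gamma<m. \tag{4}$$

**Theorem 3.1 (Global convergence of EM).** *In the model of Definition 2.1, the following statements hold with probability at least $1-\delta$.*

*(a) Every $\Sigma\in\mathcal K$ that satisfies (2) obeys*
$$\mathcal D(\Sigma)\le4n\gamma\qquad\text{and}\qquad B\preceq8n\Sigma. \tag{5}$$
*The same holds for every fixed point of the iteration and every local minimizer of $F$ on $\mathcal K$.*

*(b) From any $\Sigma_0\in\mathcal K$, all but at most $32(\tau(\Sigma_0)+2mn\log\kappa)^2/\gamma^2$ iterates satisfy (2). From $\Sigma_0=\overline bI$, this number is at most*
$$512\big(mn\log(e\kappa)/\gamma\big)^2 .$$

**Remarks.** For a mask and the smallest admissible $\gamma$, with $K$ and $\delta$ fixed, the theorem gives
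$$\frac1m\sum_{j=1}^m\mathcal D_{S_j}(\widehat B)=O\Big(\frac{n^3\log(2mn)}{m/\|A\|}\Big).$$
The right side depends on neither $B$ nor the mask. Some pairs of coordinates may never be seen together, so $B$ need not be identifiable.

The freedom in $H$ covers other problems. A known $A$ can be absorbed into $H$, which removes the factor $\|A\|$. For independent columns, an unknown mean or a regression on known covariates can be projected out of $y$. The theorem then applies to EM for the restricted likelihood.

### 3.1 New patterns and imputation

**Theorem 3.2 (Relative error on new patterns).** *Let $S_1,\dots,S_m$ be independent of each other and of $X$, with arbitrary laws. Let $\pi$ be the average of these laws. With probability at least $1-2\delta$,*
$$\mathbb E_{S\sim\pi}\min\{\mathcal D_S(\widehat B),1\}\le Cn\gamma/m .$$
*On this event, for each $\varepsilon\le1$,*
$$(1-\varepsilon)\widehat B_S\preceq B_S\preceq(1+\varepsilon)\widehat B_S \tag{6}$$
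*holds outside a set of patterns of $\pi$-measure at most $Cn\gamma/(m\varepsilon^2)$.*

Fix a coordinate $i$ and a pattern $S$. Let $\mathcal W$ be the set of vectors $w$ supported on $S\cup\{i\}$ with $w_i=1$. Each $w\in\mathcal W$ describes a linear prediction of $x_i$ from $x_{S\setminus\{i\}}$. Its mean squared error on a new column is $w^TBw$. The plug-in prediction is the minimizer $\hat w$ of $w^T\widehat Bw$ over $\mathcal W$.

**Corollary 3.3 (Oracle imputation).** *Suppose entries are kept independently, each with probability at least $p$. On the event of Theorem 3.2, for each $i$ and each $\varepsilon\le1/2$,*
$$\hat w^TB\hat w\le(1+4\varepsilon^2)\min_{w\in\mathcal W}w^TBw$$
*outside a set of patterns of $\pi$-measure at most $Cn\gamma/(mp\varepsilon^2)$.*

**Implications.** Suppose the columns are independent and their covariance $B_0$ is singular. Add independent $N(0,\underline b)$ noise to the observed entries. This gives the model with $B=B_0+\underline bI$. If $x_i=\langle\beta,x_{S\setminus\{i\}}\rangle$ holds exactly under $B_0$, the corollary bounds the mean squared error by $2\underline b(1+|\beta|^2)$, outside the exceptional patterns.

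We may take $\underline b$ exponentially small without changing the sample size. Thus entries determined by the observed ones are recovered to any precision. No assumption is made on the rank, the column space or the nonzero eigenvalues of $B_0$.

### 3.2 The optimal rate

Let $P_\Sigma$ be the law of $(S,x_S)$ when $x\sim N(0,\Sigma)$ and the mechanism producing $S$ is held fixed.

**Theorem 3.4.** *Let the columns be independent $N(0,B)$. Let the patterns be i.i.d. with any law, and independent of $X$. The two-stage estimator $\check B$ of Section 5.3 runs in time polynomial in $m$, $n$ and $\log\kappa$, and*
$$\mathbb E\,\mathrm{TV}(P_{\check B},P_B)\le C\sqrt{\frac{n^2\log(2mn)}m}+C\,\frac{n^3\log(2mn)}m .$$

**Discussions.** Even with complete data, the minimax risk is of order $\min\{1,\sqrt{n^2/m}\}$ [11]. So for $m\ge n^4$ the bound is optimal in the worst case over masks, up to a logarithmic factor. The second stage alone gives $C\sqrt{n^2\log(2m\kappa)/m}$ for all $m$ (Proposition 5.1).

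For well-conditioned $B$, the operator norm bounds of [28] need fewer columns than ours. We also do not treat the sparse regime $m<n$.

### 3.3 Data missing at random

A *sequential design* reads the coordinates of a column one at a time. Each choice, and the decision to stop, depends only on independent random bits and the values already read. The pattern is the set of coordinates read. Such data are missing at random, and the mechanism can be ignored in likelihood inference [22].

**Theorem 3.5 (Hardness).** *Unless $\mathrm{NP}=\mathrm{RP}$, no randomized polynomial-time algorithm solves the following problem. The input is a polynomial-time sequential design in dimension $n$, together with independent samples from $P_B$, where $n^{-7}I\preceq B\preceq n^2I$. The output must be a matrix $\widehat\Sigma\succeq0$ such that*
$$\mathrm{TV}(P_{\widehat\Sigma},P_B)\le n^{-6}$$
*with probability at least $2/3$.*

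For masks independent of the data, Theorem 3.4 solves this problem. The obstruction in Theorem 3.5 is purely computational. Indeed, $\mathcal K$ has an $\varepsilon$-net of logarithmic size $O(n^2\log(n\kappa/\varepsilon))$ in the total variation distance of complete data, and masking cannot increase that distance. So the minimum distance estimator [27] needs only $O(n^2\varepsilon^{-2}\log(n\kappa/\varepsilon))$ samples.

## 4 Randomized quadratic forms

Put $g=V(B)^{-1/2}y$. For $\Sigma\succ0$ and $\Lambda=\Lambda(\Sigma)$, define
$$G(\Sigma)=g^T(\Lambda^2-\Lambda)g-\operatorname{tr}(\Lambda-I),\qquad \mu(\Sigma)=1+\lambda_{\max}(\Sigma^{-1}B).$$
The quantity $G$ is twice the derivative of the working log-likelihood in the direction $B-\Sigma$. The quantity $\mu$ measures how far $\Sigma$ has collapsed below $B$.

**Proposition 4.1.** *Under (4), with probability at least $1-\delta$, we have $|g|^2\le2N+\gamma$ and*
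$$G(\Sigma)\ge\tfrac12\mathcal D(\Sigma)-\tfrac14\gamma\,\mu(\Sigma)\qquad\text{for all }\Sigma\succ0. \tag{7}$$

*Proof.* **Step 1: one quadratic form.** Write $g=J\operatorname{vec}Z$. Then
$$\Gamma:=JJ^T=V(B)^{-1/2}H(A\otimes B)H^TV(B)^{-1/2}\preceq\|A\|I.$$
If $A=I$, then $\Gamma=I$, and we call every symmetric matrix *admissible*. Otherwise $H$ is block diagonal, and the diagonal blocks of $\Gamma$ are identity matrices. We then call a symmetric matrix admissible if it is block diagonal. In both cases every function of $\Lambda(\Sigma)$ is admissible.

An admissible $W$ satisfies $\mathbb Eg^TWg=\operatorname{tr}W$ and $\|J^TWJ\|\le\|A\|\|W\|$. Moreover,
$$\|J^TWJ\|_F^2=\operatorname{tr}(W\Gamma W\Gamma)\le\|A\|\operatorname{tr}(W^2\Gamma)=\|A\|\|W\|_F^2 .$$
Let $t\ge1$ and $u=K^4\|A\|t$. Since $K\ge1$ and $\|A\|\ge1$, we have $u\ge1$. By (3), with probability at least $1-2e^{-t}$,
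$$|g^TWg-\operatorname{tr}W|\le C(\sqrt u\,\|W\|_F+u\|W\|). \tag{8}$$

**Step 2: a minorant of linear growth.** Let
$$\varphi(\lambda)=\frac{2\lambda(\lambda-1)}{\lambda+1}=\lambda-1+\ell(\lambda)=2\lambda-\frac{4\lambda}{1+\lambda}.$$
Since $\lambda^2-\lambda-\varphi(\lambda)=\lambda\ell(\lambda)\ge0$,
$$G(\Sigma)\ge\mathcal D(\Sigma)+g^T\varphi(\Lambda)g-\operatorname{tr}\varphi(\Lambda). \tag{9}$$
From $B\preceq(\mu-1)\Sigma$ we get $\|\Lambda\|\le\mu-1$. Also $|\varphi(\lambda)|\le2|\lambda-1|$, so $\varphi(\lambda)^2\le4(\lambda+1)\ell(\lambda)$. Hence $W_\Sigma:=\varphi(\Lambda(\Sigma))/\mu(\Sigma)$ satisfies
$$\|W_\Sigma\|\le2,\qquad \|W_\Sigma\|_F^2\le4\mathcal D(\Sigma)/\mu(\Sigma). \tag{10}$$

**Step 3: a net whose size does not depend on $B$.** We have $\Lambda(I+\Lambda)^{-1}=\Lambda(\Sigma+B)$. Therefore
$$\varphi(\Lambda(\Sigma))=2\Lambda(\Sigma)-4\Lambda(\Sigma+B).$$
Regard $\mu$ as one more variable. By Cramer's rule, each entry of $W_\Sigma$ is a ratio of polynomials of degree at most $2N+1$ in $(\Sigma,\mu)$. The denominator is $\mu\det V(\Sigma)\det V(\Sigma+B)$, which is positive.

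Apply Lemma 2.5 with $\Omega=\{(\Sigma,\mu(\Sigma)):\Sigma\succ0\}$, $q\le2n^2$ and $M=k=N^2$. Since $N\le mn$, this gives a set $\mathcal N$ of matrices of the form $W_\Sigma$ with
$$\log\#\mathcal N\le Cn^2\log(2mn).$$
Every $W_\Sigma$ is entrywise within $N^{-2}$ of a member of $\mathcal N$.

**Step 4: the union bound.** Take $t=\log(2(\#\mathcal N+1)/\delta)$. With probability at least $1-\delta$, (8) holds for $W=I$ and for all $W\in\mathcal N$. The case $W=I$ gives $|g|^2\le2N+Cu$.

Given $\Sigma$, let $W\in\mathcal N$ approximate $W_\Sigma$. Their difference has Frobenius norm and absolute trace at most $1/N$. Hence
$$|g^TW_\Sigma g-\operatorname{tr}W_\Sigma|\le C\sqrt u\,(\|W_\Sigma\|_F+1)+2Cu+\frac{|g|^2+1}N\le C'(\sqrt u\,\|W_\Sigma\|_F+u).$$
Multiply by $\mu$ and use (10):
$$|g^T\varphi(\Lambda)g-\operatorname{tr}\varphi(\Lambda)|\le2C'\sqrt{u\mu\mathcal D}+C'u\mu\le\tfrac12\mathcal D+C''u\mu .$$
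For large $C_0$, (4) gives $C''u\le\gamma/4$ and $Cu\le\gamma$. Now apply (9). $\square$

## 5 Proofs

### 5.1 Proof of Theorem 3.1

We work on the event of Proposition 4.1. The rest of the argument is deterministic.

**The surrogate.** Fix $\Sigma\in\mathcal K$, and write $T=T(\Sigma)$ and $V=V(\Sigma)$. Put
$$Q(\Sigma')=\operatorname{tr}(\Sigma'^{-1}T)+(m-\gamma)\log\det\Sigma'.$$
In the working model, the likelihood ratio of $y$ is the conditional expectation of the likelihood ratio of $X$. Jensen's inequality gives the usual EM inequality [10],
$$F(\Sigma')-F(\Sigma)\le Q(\Sigma')-Q(\Sigma).$$

For given eigenvalues of $\Sigma'$, the function $Q$ is smallest when $\Sigma'$ shares its eigenvectors with $T$. Minimizing over each eigenvalue then shows that $\Sigma^+$ minimizes $Q$ on $\mathcal K$. Therefore
$$F(\Sigma)-F(\Sigma^+)\ge Q(\Sigma)-Q(\Sigma')\qquad\text{for all }\Sigma'\in\mathcal K. \tag{11}$$
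In particular, $F$ does not increase along the iteration.

The formulas for the Gaussian conditional mean and covariance give, for every symmetric $\Delta$,
$$\operatorname{tr}\big(\Sigma^{-1}\Delta\Sigma^{-1}(T-m\Sigma)\big)=y^TV^{-1}V(\Delta)V^{-1}y-\operatorname{tr}(V^{-1}V(\Delta)).$$
Let $E=\Sigma^{-1/2}(B-\Sigma)\Sigma^{-1/2}$ and $\widetilde T=\Sigma^{-1/2}T\Sigma^{-1/2}\succeq0$. The choices $\Delta=B-\Sigma$ and $\Delta=\Sigma$ yield
$$\operatorname{tr}(E\widetilde T)-m\operatorname{tr}E=G(\Sigma),\qquad \operatorname{tr}\widetilde T=\tau(\Sigma)-N. \tag{12}$$

**A step toward $B$.** Write $\mu=\mu(\Sigma)$ and $\tau=\tau(\Sigma)$. We have $E\succeq-I$ and $\|E\|\le\mu$. So for $0\le s\le1/2$,
$$(I+sE)^{-1}\preceq I-sE+2s^2\mu^2I,\qquad \log\det(I+sE)\le s\operatorname{tr}E .$$
Take $\Sigma'=\Sigma+s(B-\Sigma)\in\mathcal K$ in (11), and put $\Psi=G(\Sigma)+\gamma\operatorname{tr}E$. By (12),
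$$F(\Sigma)-F(\Sigma^+)\ge s\Psi-2s^2\mu^2\tau .$$
Suppose $\Psi\ge\gamma\mu/2$. The choice $s=\gamma/(8\mu\tau)$ is at most $1/8$, and it makes the right side at least $\gamma^2/(32\tau)$. Hence (2) implies
$$\Psi<\gamma\mu/2. \tag{13}$$
Fixed points satisfy (2). Local minimizers also satisfy (13), because $-\Psi$ is the derivative of $F$ in the feasible direction $B-\Sigma$.

**Part (a).** Since $\operatorname{tr}E=\operatorname{tr}(\Sigma^{-1}B)-n\ge\mu-1-n$, inequality (7) gives
$$\Psi\ge\tfrac12\mathcal D(\Sigma)+\tfrac34\gamma\mu-\gamma(n+1).$$
Together with (13), this yields $\tfrac12\mathcal D(\Sigma)+\tfrac14\gamma\mu\le2n\gamma$. Both bounds in (5) follow.

**Part (b).** On $\mathcal K$ we have $\underline bHH^T\preceq V(\Sigma)\preceq\overline bHH^T$. So the sum of the two determinant terms of $F$ varies by at most $(N+\gamma n)\log\kappa\le2mn\log\kappa$.

Let $R=\tau(\Sigma_0)+2mn\log\kappa$. The total decrease of $F$ is at most $R$. Since $F$ does not increase, every iterate has $\tau\le R$. Each iterate that violates (2) therefore lowers $F$ by at least $\gamma^2/(32R)$, and there are at most $32R^2/\gamma^2$ such iterates.

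If $\Sigma_0=\overline bI\succeq B$, then $\tau(\Sigma_0)\le mn+|g|^2\le4mn$. Thus $R\le4mn\log(e\kappa)$. $\square$

### 5.2 Proofs of Theorem 3.2 and Corollary 3.3

Since $\ell(\lambda)=\lambda+1-4\lambda/(1+\lambda)$,
$$\mathcal D_S(\Sigma)=\operatorname{tr}(\Sigma_S^{-1}B_S)+\#S-4\operatorname{tr}\big((\Sigma+B)_S^{-1}B_S\big).$$
This is a ratio of polynomials in $\Sigma$ of degree at most $2n$, with positive denominator. Let $f_\Sigma(S)=\min\{\mathcal D_S(\Sigma),1\}$. Apply Lemma 2.5 with $M=2^n$ and $k=m$. It gives a $1/m$-net $\mathcal F$ of the functions $f_\Sigma$ in the supremum norm, with $\log\#\mathcal F\le C(n^3+n^2\log(2mn))$.

For $0\le f\le1$ we have $\mathbb Ee^{-f(S_j)}\le\exp(-\frac12\mathbb Ef(S_j))$. By Markov's inequality and a union bound, with probability at least $1-\delta$,
$$\tfrac m2\,\mathbb E_\pi f\le\sum_jf(S_j)+\log(\#\mathcal F/\delta)\qquad\text{for all }f\in\mathcal F.$$
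Hence $m\,\mathbb E_\pi f_\Sigma\le2\mathcal D(\Sigma)+Cn\gamma$ for all $\Sigma\succ0$. Theorem 3.1, applied conditionally on the mask, proves the first claim of Theorem 3.2. Markov's inequality and Lemma 2.2(i) give (6).

For the corollary, let $S'=S\cup\{i\}$. Under the law of $S_j$, the set $S'$ is distributed as $S_j$ conditioned on $i\in S_j$. So (6) holds for $S'$ outside $\pi$-measure $Cn\gamma/(mp\varepsilon^2)$.

Put $\Lambda=B_{S'}^{1/2}\widehat B_{S'}^{-1}B_{S'}^{1/2}$, and let $v$ be the unit vector along $B_{S'}^{-1/2}e_i$. We have
$$\hat w=\frac{\widehat B_{S'}^{-1}e_i}{(\widehat B_{S'}^{-1})_{ii}},\qquad \min_{w\in\mathcal W}w^TBw=\frac1{(B_{S'}^{-1})_{ii}}.$$
By (6), the spectrum of $\Lambda$ lies in $[1-\varepsilon,1+\varepsilon]$. The ratio of the two errors is therefore
$$\frac{v^T\Lambda^2v}{(v^T\Lambda v)^2}\le1+\frac{\varepsilon^2}{(1-\varepsilon)^2}\le1+4\varepsilon^2 .\qquad\square$$

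### 5.3 Proof of Theorem 3.4

We first describe the second stage. Fix $B_*\succ0$ and $0<a\le b$, and let $\mathcal K'=\{\Sigma:aB_*\preceq\Sigma\preceq bB_*\}$. Give the symmetric $n\times n$ matrices the Euclidean norm $\|B_*^{-1/2}\Delta B_*^{-1/2}\|_F$. Give symmetric matrices indexed by a pattern the Frobenius norm. Adjoints refer to these norms.

Start with $\Sigma_1=bB_*$ and the operator $M_0=b^{-2}\mathrm{Id}$. On column $j$, with pattern $S$ and observed values $x_S$, put
$$C_j=((\Sigma_j)_S)^{-1/2},\qquad \phi_j(\Delta)=C_j\Delta_SC_j,\qquad Y_j=C_jx_Sx_S^TC_j-I,$$
$$h_j=\operatorname{tr}(\phi_jM_{j-1}^{-1}\phi_j^*),\qquad w_j=\min\{1,1/(10h_j)\},\qquad M_j=M_{j-1}+w_j\phi_j^*\phi_j .$$
Let $\Sigma_{j+1}$ be the projection of $\Sigma_j+w_jM_j^{-1}\phi_j^*Y_j$ onto $\mathcal K'$ in the norm $\|\Delta\|_{M_j}=\langle\Delta,M_j\Delta\rangle^{1/2}$. The output $\check B$ is a uniformly random element of $\Sigma_1,\dots,\Sigma_m$.

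**Proposition 5.1.** *Suppose the columns are independent $N(0,B')$ with $B'\in\mathcal K'$, and the patterns are as in Theorem 3.4. Then*
$$\mathbb E\,\mathrm{TV}(P_{\check B},P_{B'})\le C\sqrt{n^2\log(2mb/a)/m}.$$

*Proof.* Let $E_j=\phi_j(B'-\Sigma_j)$, $e_j=\|E_j\|_F$ and $\Phi_j=\|\Sigma_j-B'\|^2_{M_{j-1}}$. Then $\Phi_1\le n$. Projection does not increase the distance to $B'$, so
$$\Phi_{j+1}\le\Phi_j+w_je_j^2-2w_j\langle E_j,Y_j\rangle+w_j^2\langle Y_j,\Pi_jY_j\rangle,\qquad \Pi_j=\phi_jM_j^{-1}\phi_j^* .$$

Condition on the past and on $S_j$. Then $\mathbb EY_j=E_j$. For symmetric $W$ with $\|W\|_F=1$, the Gaussian variance formula gives
$$\mathbb E\langle W,Y_j\rangle^2\le e_j^2+2(1+e_j)^2\le4+5e_j^2 .$$
Since $\Pi_j\succeq0$ has trace at most $h_j$, it follows that $\mathbb E\langle Y_j,\Pi_jY_j\rangle\le h_j(4+5e_j^2)$. Using $w_jh_j\le1/10$ and $w_j\le1$,
$$\mathbb E\Phi_{j+1}\le\Phi_j-\tfrac12w_je_j^2+4w_jh_j. \tag{14}$$

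Next,
$$\log\det M_j-\log\det M_{j-1}\ge\log(1+w_jh_j)\ge w_jh_j/2 .$$
Since $\Sigma_j\succeq aB_*$, we have $\|\phi_j\|\le1/a$, and so $M_m\preceq(b^{-2}+ma^{-2})\mathrm{Id}$. Consequently
$$\sum_jw_jh_j\le2n^2\log(1+mb^2/a^2).$$
The number of $j$ with $w_j<1$ is at most $10\sum_jw_jh_j$. Summing (14) now gives
$$\sum_j\mathbb E\min\{e_j^2,1\}\le2n+36n^2\log(1+mb^2/a^2).$$

By Lemma 2.2(ii), $\min\{e_j^2,1\}$ bounds the squared total variation distance between $N(0,(\Sigma_j)_{S_j})$ and $N(0,B'_{S_j})$. The pattern $S_j$ is independent of $\Sigma_j$, and $\mathrm{TV}(P_\Sigma,P_{B'})$ is the average of these distances over patterns. The Cauchy–Schwarz inequality completes the proof. $\square$

Now split the columns into two halves. On the first half, run EM with $\delta=1/m$ and the smallest $\gamma$ allowed by (4). If no such $\gamma$ exists, the claimed bound exceeds one and there is nothing to prove.

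Add independent $N(0,\widehat B/m)$ noise to the columns of the second half, on their observed entries. Their covariance becomes $B'=B+\widehat B/m$. Run the second stage on them with $B_*=\widehat B$, $a=1/m$ and $b=9n$.

Except with probability $C/m$, the conclusions of Theorems 3.1 and 3.2 hold. Then $B'\in\mathcal K'$ by (5). Proposition 5.1, applied conditionally on the first half, bounds $\mathbb E\,\mathrm{TV}(P_{\check B},P_{B'})$ by the first term of the theorem.

By (6) with $\varepsilon=1/2$, we have $\widehat B_S\preceq2B_S$ outside a set of patterns of measure $Cn^3\log(2mn)/m$. On the remaining patterns $B_S\preceq B'_S\preceq(1+2/m)B_S$, so Lemma 2.2(ii) bounds the distance by $\sqrt{2n}/m$. Hence $\mathrm{TV}(P_{B'},P_B)$ is bounded by the second term. $\square$

### 5.4 Proof of Proposition 2.3

(a) Let $B$ have unit diagonal and off-diagonal entry $1-\rho$, with $0<\rho\le1$. Let $w=(1,-1)$. Then $w^TBw=2\rho$ and $\kappa_B=(2-\rho)/\rho\le2/\rho$. With mask entries $u_1,u_2$, the quantity $w^T\widetilde Bw$ is the average of $m$ independent copies of
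$$Y=2u_1x_1^2+2u_2x_2^2-8u_1u_2x_1x_2 .$$
The conditional mean of $Y$ is $2$ when $u=(1,0)$ and $0$ when $u=(0,0)$. So $\operatorname{Var}Y\ge1/2$, which proves (a).

(b) Let $B_\rho=I-(1-\rho)\mathbf 1\mathbf 1^T/n$. For $S\ne[n]$, the matrix $(B_\rho)_S$ has a nonsingular limit as $\rho\to0$. Hence the total variation distance between the samples under $B_\rho$ and $B_{4\rho}$ has upper limit at most $mp^n$. No $\widehat B$ satisfies (1) with $\varepsilon=1/2$ for both matrices. So that distance must be at least $1/3$. $\square$

## 6 Proof of Theorem 3.5

The first lemma gives a design that reads noisy copies of a variable until their weighted sum almost vanishes. The conditional variance of the variable then drops by a constant factor, while its conditional mean is exponentially close to zero.

**Lemma 6.1.** *For every integer $d\ge1$ there are $O(d^2)$ weights $\sigma_k\in(0,1]$, with $\sigma_1=1$, and a deterministic polynomial-time sequential design with the following property. Let $x_k=\sigma_kz+\xi_k$, where $z\sim N(0,v)$ with $v\le3$ and the $\xi_k\sim N(0,1)$ are all independent. The design reads a set $J\ni1$, and the event*
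$$\Big|\sum_{k\in J}\sigma_kx_k\Big|\le2^{-d},$$
*which we call success, has probability at least an absolute constant $c_0>0$.*

*Proof.* As $c\to0$, $\mathbb E|1+c\xi_1|^{1/2}=1-c^2/8+o(c^2)$. So there is a power of two $b<1$ with
$$\theta:=\max_{b/2\le c\le b}\mathbb E|1+c\xi_1|^{1/2}<1 .$$
Choose $k_0=O(d)$ with $\theta^{k_0-1}2^{d/2}\le1/4$. Besides $\sigma_1$, take $k_0$ copies of each power of two in $[b2^{-d-1},b]$.

The design first reads $x_1$. Let $U_i$ be the sum of $\sigma_kx_k$ over the first $i$ variables read. The design stops if $|U_i|\le2^{-d}$, if $|U_i|>1$, or if $i=k_0$. Otherwise it reads an unused variable with weight in $(b|U_i|/2,\,b|U_i|]$.

Suppose first that $z=0$. Let $R_i=|U_i|^{1/2}$ if at least $i$ variables are read, and let $R_i=0$ otherwise. Then $\mathbb E[R_{i+1}\mid\text{past}]\le\theta R_i$.

Condition on $R_1\le(1-\theta)/4$, an event of constant probability. By Markov's inequality, each of the events $\sum_iR_i>1$ and $R_{k_0}>2^{-d/2}$ has probability at most $1/4$. Outside these events the design succeeds, and
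$$|\sigma_J|^2=\sum_{k\in J}\sigma_k^2\le1+\sum_iR_i^4\le2 .$$

For general $z$, the density of the values read, relative to the case $z=0$, is $\exp(zU-z^2|\sigma_J|^2/2)$, where $U$ is the final sum. On the event just described, this is at least $\exp(-|z|-z^2)$. Averaging over $z$ proves the lemma. $\square$

**The instance.** It is NP-complete to decide whether a 3-uniform hypergraph on $[d]$ has a 2-colouring with no monochromatic edge [19]. We may assume $d$ is large. Let $\mathcal A\subset\mathbb R^d$ consist of the basis vectors and the indicator vectors of the edges. A vector $s\in\{\pm1\}^d$ is a valid colouring exactly when $\langle\alpha,s\rangle^2=1$ for all $\alpha\in\mathcal A$. Suppose such an $s$ exists.

Let $u,u'\in\mathbb R^d$ be standard normal vectors, and let $\xi_{\alpha k},\xi'_{\alpha k},\zeta$ be standard normal variables, all independent. The coordinates of a column are
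$$\tilde u=u+\rho u',\qquad \tilde\xi_{\alpha k}=\xi_{\alpha k}+\rho\xi'_{\alpha k},\qquad x_{\alpha k}=\sigma_k\langle\alpha,u\rangle+\xi_{\alpha k},\qquad t=\langle s,u\rangle+\zeta .$$
Their number $n$ is polynomial in $d$, and we set $\rho=n^{-3}$. Let $B$ be their covariance.

We have $\|B\|\le\operatorname{tr}B\le n^2$. Setting $u=0$ and solving for the other variables shows that every unit vector of coordinates has a preimage of squared norm at most $3/\rho^2$. Hence $B\succeq(\rho^2/3)I\succeq n^{-7}I$.

The design chooses uniformly among the following $\#\mathcal A+2\le n$ branches.

1. Read every coordinate except $t$.
2. Read $t$ and all the $\tilde\xi_{\alpha k}$.
3. For a given $\alpha\in\mathcal A$, apply Lemma 6.1 to $(x_{\alpha k})_k$. On success, also read $t$.

The pattern determines the branch.

**Simulation without $s$.** The laws in branches 1 and 2 do not depend on $s$. Neither does the law of the $x_{\alpha k}$. After a success with set $J$ and final sum $U$, the variable $t$ is conditionally normal, with mean and variance
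$$\frac{\langle\alpha,s\rangle U}{1+|\alpha|^2|\sigma_J|^2}\qquad\text{and}\qquad d+1-\langle\alpha,s\rangle^2\omega_J,\quad\text{where }\ \omega_J=\frac{|\sigma_J|^2}{1+|\alpha|^2|\sigma_J|^2}\in[\tfrac14,1]. \tag{15}$$
The mean is at most $2^{-d}$ in absolute value. The variance is at least one, and it is known because $\langle\alpha,s\rangle^2=1$.

We draw $t$ with mean zero and this variance. This simulates $P_B$ within total variation $2^{-d}$ per sample, using only the hypergraph. The error is negligible over polynomially many samples. A polynomial-time algorithm reads polynomially many bits, so polynomial precision suffices for the simulation.

**Decoding.** Suppose $\mathrm{TV}(P_{\widehat\Sigma},P_B)\le n^{-6}$. Within each branch the distance is then at most $n^{-5}$.

We use the following fact. If two normal laws with variances $v>0$ and $v'$ are at a small distance $\eta$, then $|v'/v-1|\le C\eta$. Indeed, comparing the moduli of their characteristic functions at $v^{-1/2}$ gives $|e^{-1/2}-e^{-v'/(2v)}|\le2\eta$.

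Apply this fact to single coordinates, and to sums and differences of two coordinates. All entries of $\widehat\Sigma-B$ whose coordinates are read together in branch 1 or 2 are then $O(n^{-4})$. The fact also shows that the combination
$$x_{\alpha k}-\sigma_k\langle\alpha,\tilde u\rangle-\tilde\xi_{\alpha k},$$
whose true variance is at most $4\rho^2$, has variance at most $8\rho^2$ under $\widehat\Sigma$.

Write $\widehat\Sigma(\cdot,\cdot)$ for covariance under $\widehat\Sigma$. Put $\hat s_i=\widehat\Sigma(t,\tilde u_i)$, which is $O(\sqrt d)$. The Cauchy–Schwarz inequality, applied to $t$ and the combination above, gives
$$\widehat\Sigma(t,x_{\alpha k})=\sigma_k\langle\alpha,\hat s\rangle+O(n^{-5/2}).$$

Fix $\alpha$, and let $J\ni1$ index a set of the variables $x_{\alpha k}$. We have $B_J=I+|\alpha|^2\sigma_J\sigma_J^T\succeq I$, so $\|\widehat\Sigma_J^{-1}-B_J^{-1}\|=O(n^{-3})$. The vector $\widehat\Sigma_{Jt}$ is within $O(n^{-2})$ of $\langle\alpha,\hat s\rangle\sigma_J$, whose norm is $O(n)$. Hence the conditional variance of $t$ under $\widehat\Sigma$ is
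$$\widehat\Sigma_{tt}-\widehat\Sigma_{tJ}\widehat\Sigma_J^{-1}\widehat\Sigma_{Jt}=d+1-\langle\alpha,\hat s\rangle^2\omega_J+O(1/n). \tag{16}$$
The stopping rule does not alter this conditional law, since it depends only on the values read.

The mean distance between conditional laws is at most twice the distance between joint laws. So there is a successful outcome for which the two conditional laws of $t$ are within $2n^{-5}/c_0$. Their variances then differ by $O(n^{-4})$. Comparing (15) and (16), we obtain
$$\langle\alpha,\hat s\rangle^2=1+O(1/n)\qquad\text{for every }\alpha\in\mathcal A .$$
Thus each $\hat s_i$ is close to $\pm1$, and no edge has three equal signs. The signs of $\hat s$ form a valid colouring.

We run the supposed algorithm on simulated samples, for its polynomial time bound, and check the resulting colouring. This accepts colourable hypergraphs with probability at least $2/3-o(1)$ and never accepts the others. Hence $\mathrm{NP}=\mathrm{RP}$. $\square$

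## 7 Conclusion

When the mask is independent of the data, polynomially many columns suffice for relative accuracy on most observed patterns, whatever the covariance, and a small change to EM achieves it in polynomial time. Under Rubin's weaker assumption, the likelihood is the same function of the data, but estimation is NP-hard.

We have not determined whether the sample size $n^3$ in Theorem 3.1 can be lowered to $n^2$, or whether the second term in Theorem 3.4 can be removed. Proposition 5.1 removes that term at the price of a factor $\log\kappa$ in the sample size. Theorem 3.5 concerns methods that output a covariance matrix, and it makes no claim about other ways of predicting missing entries.
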